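\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Bihan--Humbert--Tavenas bound\\
for fewnomial hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bihan, Humbert and Tavenas bounded the number of connected components of a
smooth hypersurface of the positive orthant, defined by $d+k+1$ monomials
whose exponents have a $d$-dimensional affine span, by a polynomial of
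degree $k-1$ in $d$. We give a short proof of the precise form of their
theorem, by an induction which deletes one monomial at a time. The only
result from fewnomial theory that we use is the Bihan--Sottile bound for
square systems, on which the original proof also relies. Our proof allows
real exponents and singular hypersurfaces, and gives the bound
$4(d+1)^{k-1}2^{\binom{k-1}{2}}$ for $k\ge1$.
\end{abstract}

\tableofcontents

\section{Introduction}

A real univariate polynomial with $k+2$ terms has at most $k+1$ positive
roots, by Descartes' rule of signs. Khovanski\u{\i}~\cite{Kh} discovered
that in several variables, too, the number of terms controls the topology of
the positive zero set.

Let $\A\subset\R^n$ be a set of $d+k+1$ points whose affine span has
dimension $d$. The number $k$ is the \emph{codimension} of $\A$. The
\emph{basis} of $\A$ is the set of points which occur with a non-zero
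coefficient in some affine relation on $\A$, and $m\le d$ denotes its
dimension. For a real polynomial $f=\sum_{a\in\A}c_ax^a$ we write
$V_{>0}(f)$ for its zero set in $\R_{>0}^n$, and $b_0$ stands for the number
of connected components.

Khovanski\u{\i}'s bound on $b_0(V_{>0}(f))$ was lowered by Li, Rojas and
Wang~\cite{LRW}, by Perrucci~\cite{Pe}, and by Bihan, Rojas and
Sottile~\cite{BRS}. For smooth hypersurfaces, Bihan and Sottile~\cite{BS09}
then obtained
\[
(e^2+3)\,2^{\binom k2}d^k2^{d-3}.
\]
All these bounds grow at least exponentially with $d$. Forsg{\aa}rd, Nisse
and Rojas~\cite{FNR} proposed to reach a bound polynomial in $d$ by counting
the intersections of a path of polynomials with discriminant varieties.
Bihan, Humbert and Tavenas corrected a count of faces in that approach, and
proved \cite[Theorem~6.1]{BHT} that for smooth $V_{>0}(f)$
\begin{equation}\label{eq:BHT}
b_0(V_{>0}(f))\le 1+k+\frac{e^2+3}{8(m+k+2)}
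\sum_{j=0}^{k-1}\binom{m+k+2}{k-j}2^{\binom j2}(m+1)^j .
\end{equation}
For $k\ge1$ they deduced the simpler bound $8(m+1)^{k-1}2^{\binom{k-1}2}$.

Most of the work in~\cite{BHT} concerns singularities at infinity, which can
occur on many faces of the Newton polytope. The proof combines toric
compactifications, stratified Morse theory, generalized discriminants and
their cuspidal forms, Gale duality, Viro's patchworking and matroid theory.
We know of no other proof of~\eqref{eq:BHT}.

\subsubsection*{Our results}

We prove the following statement without any of these tools.

\begin{theo*}[Theorem~\ref{thm:main}]
Let $\A\subset\R^n$ be a finite set of codimension $k$ whose basis has
dimension $m$. Every real polynomial $f=\sum_{a\in\A}c_ax^a$ satisfies
\begin{equation}\label{eq:main}
b_0(V_{>0}(f))\le 1+k+\frac{e^2+3}{8}\sum_{j=0}^{k-1}2^{\binom j2}(m+1)^j .
\end{equation}
For $k\ge1$, the right-hand side is less than
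$4(m+1)^{k-1}2^{\binom{k-1}2}$.
\end{theo*}

Since $\binom{m+k+2}{k-j}\ge m+k+2$ for $0\le j\le k-1$, the
bound~\eqref{eq:main} implies~\eqref{eq:BHT} term by term. Smoothness is not
assumed.

The idea is to count the components of $\{f\ge0\}$ and of $\{f\le0\}$
separately. When only one sign matters, the exponents can be moved to general
position without losing components, by first pushing those of the other sign
slightly outwards. The faces of the Newton polytope then play no further
role. We divide by a monomial and drop the constant term, as in the proof of
Descartes' rule by Rolle's theorem. The resulting change in the number of
components is controlled by the critical points of a single function, which
the bound of~\cite{BS07} counts.

Several ingredients come from earlier work. Compact components are bounded
through critical points in~\cite{LRW,BS07}. Varying a single coefficient,
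and gaining a factor $1/2$ by counting from both ends of a family, both
appear in~\cite[Section~6]{BHT}. Feliu and Telek~\cite{FT} study the
components of one sign by means of convexity in logarithmic coordinates.
Lemma~\ref{lem:morse} is standard Morse theory~\cite{Mi} under a
Palais--Smale condition; see~\cite{Ng} for a related use of superlevel sets.
Lemma~\ref{lem:gradient} is a familiar compactness argument, found for
instance in~\cite[Section~3]{WW}. To our knowledge, the outward perturbation
(Proposition~\ref{prop:generic}) and the recursion it leads to
(Proposition~\ref{prop:onesign}) are new.

We do not treat the separate, sharper bound for $k=2$ in~\cite{BHT}. In that
case Deng, Rojas and Russell~\cite{DRR} have since obtained the bound $3$
for generic coefficients and exponents.

\subsubsection*{Warm-up: an example in codimension \texorpdfstring{$1$}{1}}

Take $f=1-2x+x^2-y$. The set $\{f\ge0\}\subset\R_{>0}^2$ has two components.
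They are separated by the line $x=1$, but their closures touch on the
boundary of the orthant. The exponent $(1,0)$ of the negative term $-2x$
lies on an edge of the Newton triangle.

If we push this exponent inwards, we get $1-2xy^{\eps}+x^2-y$. This function
decreases with $y$ and is positive for all $x$ when $y$ is small, so the two
components merge, however small $\eps>0$ is. If we push it outwards, we get
$1-2xy^{-\eps}+x^2-y$. For small $\eps$ this is still negative on the whole
line $x=1$, and both components survive. Proposition~\ref{prop:generic}
shows that pushing outwards always works.

\subsubsection*{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and collects standard facts.
Section~\ref{sec:generic} moves the exponents to general position.
Section~\ref{sec:bounds} contains the induction and the proof of the
theorem.

\section{Preliminaries}\label{sec:prelim}

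\subsection{Exponential sums and fewnomial systems}

Applying an invertible affine map to the exponents of $f$ amounts to making
a monomial change of coordinates of $\R_{>0}^n$ and multiplying by a
monomial. This preserves the topology of the sets defined by the sign
of~$f$. So does the substitution $x_i=e^{z_i}$, which turns $f$ into an
\emph{exponential sum} $\sum c_ae^{\langle a,z\rangle}$.

\begin{de}
Let $d\ge1$ and $k\ge0$. An exponential sum $f$ on $\R^d$ has \emph{type
$(d,k)$} if it has exactly $d+k+1$ non-zero terms and their exponents
affinely span $\R^d$. We put $\rho(f)=b_0(\{f\ge0\})$.
\end{de}

Let $\Xi_{d,k}$ be the largest number of non-degenerate positive solutions
of a system of $d$ real polynomials in $d$ variables, with real exponents
and $d+k+1$ monomials in total. We have $\Xi_{d,0}=1$. Indeed, if such a
system with $k=0$ has a non-degenerate solution, its exponents are affinely
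independent, and the changes above make it linear.

\begin{theo}[Bihan--Sottile \cite{BS07}]\label{thm:BS}
For $d,k\ge1$ we have $\Xi_{d,k}\le\frac{e^2+3}{4}\,2^{\binom k2}d^k$.
\end{theo}

\subsection{Counting components}

A space with at least $r\ge 1$ components is a disjoint union of $r$
non-empty closed subsets: as long as there are fewer than $r$ pieces, one of
them is disconnected and can be split. It follows that $b_0(X)$ is the
dimension, finite or infinite, of the space $H^0(X)$ of locally constant
real functions on $X$.

\begin{lem}\label{lem:MV}
An exponential sum $f$ on $\R^d$ satisfies
$b_0(\{f=0\})\le\rho(f)+\rho(-f)-1$.
\end{lem}

\begin{proof}
The Mayer--Vietoris sequence in sheaf cohomology holds for any cover by two
closed sets. Since $H^1(\R^d)=0$, it gives the exact sequence
\[
0\to\R\to H^0(\{f\ge0\})\oplus H^0(\{f\le0\})\to H^0(\{f=0\})\to0.\qedhere
\]
\end{proof}

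We include a proof of the next lemma because our level sets are not compact.

\begin{lem}\label{lem:morse}
Let $G:\R^d\to\R$ be smooth, with finitely many critical points, all
non-degenerate. Let $K\subset\R^d$ be compact, $\kappa>0$ and $\tau\in\R$.
\begin{enumerate}
\item[(a)] Let $C$ be a component of $\{G>\tau\}$ on which $G$ is bounded.
If $|\nabla G|\ge\kappa$ on $C\setminus K$, then $C$ contains a local
maximum of $G$.
\item[(b)] If $|\nabla G|\ge\kappa$ on $\{G\le\tau\}\setminus K$, then
$b_0(\{G>\tau\})\le1+\nu$, where $\nu$ is the number of critical points in
$\{G\le\tau\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The flow of $\nabla G/\sqrt{1+|\nabla G|^2}$ has speed less than $1$, so it
is complete. The function $G$ increases strictly along non-constant
trajectories, at a rate at least $\kappa'=\kappa^2/\sqrt{1+\kappa^2}$
wherever $|\nabla G|\ge\kappa$.

(a) A trajectory starting in $C$ stays in $C$, and it must meet $K$ because
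$G$ is bounded on $C$. Hence $\sup_CG$ is attained at a point of the compact
set $\overline C\cap K$. There $G>\tau$, so this point lies in the open
set~$C$.

(b) Mark a point in each of $r\ge1$ components of $\{G>\tau\}$. For
$t\le\tau$, let $\beta(t)$ be the number of components of $\{G>t\}$ which
contain a marked point. Then $\beta$ is non-decreasing and $\beta(\tau)=r$.
Since paths are compact, $\beta$ is right-continuous and equals $1$ near
$-\infty$. So it suffices to show that the jump of $\beta$ at $t$ is at most
the number $\nu_t$ of critical points with value $t$.

By the Morse lemma, these critical points have disjoint open neighbourhoods,
each meeting at most two components of $\{G>t\}$. Let $U$ be the union of
$\{G>t\}$ and these neighbourhoods. The marked points occupy at least
$\beta(t)-\nu_t$ components of $U$.

The time-one map $\phi$ of the flow sends $\{G\ge t\}$ into $U$. It also
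sends $\{G>t-\eta\}$ into $U$ when $\eta\in(0,\kappa')$ is small. For points
at distance at most $1$ from $K$, this follows from compactness. The
trajectory of any other point avoids $K$ up to time $1$, so along it $G$
grows at a rate at least $\kappa'$ until it exceeds $t$. As $\phi$ keeps
each marked point in its component of $U$, we get
$\beta(t-\eta)\ge\beta(t)-\nu_t$.
\end{proof}

\section{Exponents in general position}\label{sec:generic}

\subsection{The outward perturbation}

\begin{prop}\label{prop:generic}
Let $f$ have type $(d,k)$, and let $r\ge2$ be an integer with
$\rho(f)\ge r$. There are a constant $c_0>0$ and a sum
$G=\sum_{i=1}^{d+k}c_ie^{\langle a_i,z\rangle}$, with non-zero coefficients
and as many negative terms as $f$, such that
\begin{enumerate}
\item[(i)] the set $\{c_0+G>0\}$ has at least $r$ components;
\item[(ii)] any $d+1$ of the points $0,a_1,\dots,a_{d+k}$ are affinely
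independent;
\item[(iii)] all critical points of $G$ are non-degenerate.
\end{enumerate}
\end{prop}

\begin{proof}
Split $\{f\ge0\}$ into $r$ disjoint non-empty closed sets, and choose points
$p_1,\dots,p_r$, one in each. Enclose these sets in pairwise disjoint open
sets, and let $W$ be the complement of the union of the open sets. Then $W$
is closed and $f<0$ on $W$. The set $\{g>0\}$ has at least $r$ components
for any function $g$ such that
\begin{equation}\label{eq:wall}
g<0\ \text{ on }W,\qquad g>0\ \text{ at }p_1,\dots,p_r .
\end{equation}

Multiplying $f$ by a suitable $\lambda e^{\langle w,z\rangle}$ with
$\lambda>0$, we may assume that $0$ is interior to the convex hull of the
exponents, and that every term has absolute value less than $1$ at every
$p_i$. Since $r\ge2$, terms of both signs occur. Write $f=P-N$, where $P$ is
the sum of the positive terms and $N=y_1+\dots+y_s$ is the sum of the
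absolute values of the negative ones.

As $0$ is interior, there is $\gamma>0$ such that
$\max_a\langle a,z\rangle\ge2\gamma|z|$ for all $z$, where $a$ runs over the
exponents. On $W$ we have $2N>P+N$. Hence there is $R\ge1$ such that
\[
N\ge s\,e^{\gamma|z|}\qquad\text{on }W_\infty=W\cap\{|z|\ge R\}.
\]
For $\eps>0$ put
\[
N_\eps=y_1^{1+\eps}+\dots+y_s^{1+\eps}.
\]
This is again an exponential sum with $s$ terms. Since $0<y_j(p_i)<1$, we
have $P-N_\eps>f\ge0$ at each $p_i$. Fix $\eps$ so small that $P-N_\eps<0$
on the compact set $W_0=W\cap\{|z|\le R\}$. The convexity of
$y\mapsto y^{1+\eps}$ gives
\begin{equation}\label{eq:margin}
N_\eps\ \ge\ (N/s)^{\eps}N\ >\ e^{\eps\gamma|z|}P
\qquad\text{on }W_\infty .
\end{equation}
Thus $P-N_\eps$ satisfies~\eqref{eq:wall}.

Now move each exponent of $P$ and of $N_\eps$, and the logarithm of each of
their coefficients, by less than $\delta$. On $W_\infty$, every term is
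multiplied by a factor between $e^{-2\delta|z|}$ and $e^{2\delta|z|}$. If
$4\delta\le\eps\gamma$, the perturbed difference $g$ is therefore negative
on $W_\infty$, by~\eqref{eq:margin}. For small $\delta$, the signs on $W_0$
and at the $p_i$ persist as well. So all these perturbations $g$
satisfy~\eqref{eq:wall}.

Choose the new exponents so that any $d+1$ of them are affinely independent.
Dividing $g$ by the exponential of one of its positive terms, we obtain a
sum $c_0+G$ satisfying (i) and (ii). The coefficients
$c=(c_1,\dots,c_{d+k})$ are still free in an open set. The map
$(c,z)\mapsto\nabla G(z)=\sum c_ie^{\langle a_i,z\rangle}a_i$ is a
submersion, because the $a_i$ span $\R^d$. By the parametric form of Sard's
theorem, $0$ is a regular value of $\nabla G$ for almost every $c$. This
gives (iii).
\end{proof}

\subsection{The gradient at infinity}

\begin{lem}\label{lem:gradient}
If $G$ is as in Proposition~\ref{prop:generic}, there are a compact set $K$
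and a constant $\kappa>0$ such that
$|\nabla G(z)|\ge\kappa\sum_i|c_i|e^{\langle a_i,z\rangle}$ for all
$z\notin K$.
\end{lem}

\begin{proof}
Put
$\lambda_i(z)=c_ie^{\langle a_i,z\rangle}/\sum_j|c_j|e^{\langle a_j,z\rangle}$.
If the lemma fails, then $\sum\lambda_i(z)a_i\to0$ along a sequence with
$|z|\to\infty$. Passing to a subsequence, we may assume that $z/|z|\to\xi$
and $\lambda_i(z)\to\lambda_i$. Then $\sum|\lambda_i|=1$ and
$\sum\lambda_ia_i=0$. Moreover $\lambda_i=0$ unless
$\langle a_i,\xi\rangle=\max_j\langle a_j,\xi\rangle$. So the $a_i$ with
$\lambda_i\ne0$ lie on an affine hyperplane, and by (ii) there are at most
$d$ of them. By (ii) again they are linearly independent, a contradiction.
\end{proof}

\section{Bounds for the number of connected components}\label{sec:bounds}

Throughout this section we write
\[
S_{d,k}=\sum_{j=1}^{k-1}2^{\,j-k}\,\Xi_{d,j}.
\]
Thus $S_{d,0}=S_{d,1}=0$, and $2S_{d,k}=S_{d,k-1}+\Xi_{d,k-1}$ for $k\ge2$.

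\subsection{Components of one sign}

\begin{prop}\label{prop:onesign}
If $f$ has type $(d,k)$, then $\rho(f)\le2+S_{d,k}$. If moreover $f$ has at
most $d$ negative terms, then $\rho(f)\le k+1$.
\end{prop}

\begin{proof}
We use induction on $k$. If $k=0$, then in suitable coordinates $\{f\ge0\}$
is the intersection of the positive orthant with a half-space, so
$\rho(f)\le1$.

Let $k\ge1$. Both bounds are at least $2$, so it suffices to bound an
integer $r$ with $2\le r\le\rho(f)$. Take $c_0$ and $G$ from
Proposition~\ref{prop:generic}. By (ii), $G$ has type $(d,k-1)$. The system
$\nabla G=0$ involves $d+k$ monomials, so by (iii) $G$ has at most
$\Xi_{d,k-1}$ critical points. Let $\mu$ be the number of local maxima with
value in $(-c_0,0)$, and let $\nu$ be the number of critical points with
value at most $-c_0$. Then $\mu+\nu\le\Xi_{d,k-1}$.

Let $-N$ be the sum of the negative terms of $G$. The set $D=\{N<c_0\}$ is
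convex and is contained in $\{G>-c_0\}$. By Lemma~\ref{lem:gradient}, we
have $|\nabla G|\ge\kappa c_0$ outside $D\cup K$. We now count the
components of $\{G>-c_0\}$ in two ways.

At most $\rho(G)$ of them meet $\{G\ge0\}$, and at most one meets $D$. Each
of the others contains a local maximum with value in $(-c_0,0)$, by
Lemma~\ref{lem:morse}(a). Hence
\begin{equation}\label{eq:above}
r\le\rho(G)+1+\mu .
\end{equation}
On the other hand, $\{G\le-c_0\}$ does not meet $D$, so
Lemma~\ref{lem:morse}(b) gives $r\le1+\nu$. Adding the two inequalities, we
get
\[
2r\le\rho(G)+2+\Xi_{d,k-1}.
\]
For $k=1$ the right-hand side is at most $1+2+1=4$. For $k\ge2$ it is at
most $4+S_{d,k-1}+\Xi_{d,k-1}=4+2S_{d,k}$, by induction. This proves the
first bound.

Suppose now that $f$, and hence $G$, has at most $d$ negative terms. The
exponents of the negative terms of $G$ then lie on a hyperplane
$\langle a,\xi\rangle=\theta$, with $\xi\ne0$. Therefore
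\[
\partial_\xi^2G-2\theta\,\partial_\xi G+\theta^2G
=\sum_ic_i\bigl(\langle a_i,\xi\rangle-\theta\bigr)^2
e^{\langle a_i,z\rangle}\ \ge\ 0 .
\]
At a non-degenerate local maximum with negative value, the left-hand side
would be negative. So $\mu=0$, and \eqref{eq:above} gives
$r\le\rho(G)+1\le k+1$ by induction.
\end{proof}

\subsection{Hypersurfaces}

\begin{prop}\label{prop:hyp}
Let $f=\sum_{a\in\A}c_ax^a$ with all $c_a\ne0$, where $\A\subset\R^n$ has
codimension $k\ge1$ and a basis of dimension $m$. Then
\[
b_0(V_{>0}(f))\le
\begin{cases}
k+2+S_{m,k}&\text{if }k\le m,\\
3+2S_{m,k}&\text{if }k>m.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $d=\dim\A$. Every affine relation on $\A$ is supported on the basis. So
the basis has $m+k+1$ points, we have $m\ge1$, and the other $d-m$ points
are independent modulo the affine span of the basis. After an affine
transformation of the exponents, we may thus write
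\[
f=h(x_1,\dots,x_m)+\sum_{i=m+1}^d u_ix_i ,
\]
where the $u_i$ are non-zero constants and $h$ has type $(m,k)$ in
logarithmic coordinates.

Suppose that $d=m$. Then $V_{>0}(f)=\{h=0\}\times\R_{>0}^{n-m}$, which has
at most $\rho(h)+\rho(-h)-1$ components by Lemma~\ref{lem:MV}. By
Proposition~\ref{prop:onesign}, this is at most $3+2S_{m,k}$. If $k\le m$,
then $h$ has at most $2m+1$ terms, so $h$ or $-h$ has at most $m$ negative
terms. The same proposition then gives the bound $(k+1)+(2+S_{m,k})-1$.

Suppose that $d>m$. Since $\partial f/\partial x_d\ne0$, the projection
$V_{>0}(f)\to\R_{>0}^m$ is an open map. Its fibres are convex, so
$V_{>0}(f)$ has as many components as its image. This image is either the
whole orthant or, replacing $f$ by $-f$ if necessary, the set $\{h>0\}$.
Given $r$ components of $\{h>0\}$, lower one coefficient of $h$ slightly. We
obtain $\tilde h$ of type $(m,k)$ such that $\{\tilde h\ge0\}$ is contained
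in $\{h>0\}$ and meets each of the $r$ components. So
$r\le\rho(\tilde h)\le2+S_{m,k}$, which is below both stated bounds.
\end{proof}

\begin{theo}\label{thm:main}
Let $\A\subset\R^n$ be a finite set of codimension $k$ whose basis has
dimension $m$. Every real polynomial $f=\sum_{a\in\A}c_ax^a$ satisfies
\[
b_0(V_{>0}(f))\le 1+k+\frac{e^2+3}{8}\sum_{j=0}^{k-1}2^{\binom j2}(m+1)^j .
\]
For $k\ge1$, the right-hand side is less than
$4(m+1)^{k-1}2^{\binom{k-1}2}$.
\end{theo}

\begin{proof}
The case $f=0$ is trivial. Removing points from $\A$ increases neither $k$
nor $m$, so we may assume that all $c_a$ are non-zero. If $k=0$, then
$V_{>0}(f)$ is convex in suitable coordinates, and $b_0\le1$.

Let $k\ge1$ and put $T_j=\frac{e^2+3}{8}2^{\binom j2}(m+1)^j$. For $j\ge1$,
Theorem~\ref{thm:BS} reads $\Xi_{m,j}\le2T_j\,(1+1/m)^{-j}$. As
$(1+1/m)^m\ge2$, we get
\[
\Xi_{m,j}\le2T_j\quad\text{for }j\ge1,\qquad\qquad
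\Xi_{m,j}\le T_j\quad\text{for }j\ge m .
\]
The first inequality gives $S_{m,k}\le T_1+\dots+T_{k-1}$. If $k>m$, we use
the second one for $j=k-1$ and the first one for $j\le k-2$, and obtain
$2S_{m,k}\le T_1+\dots+T_{k-1}$. In both cases Proposition~\ref{prop:hyp}
yields
\[
b_0(V_{>0}(f))\le k+2+T_1+\dots+T_{k-1}.
\]
Since $T_0>1$, the first assertion follows.

Finally, let $T=2^{\binom{k-1}2}(m+1)^{k-1}$. The numbers
$2^{\binom j2}(m+1)^j$, for $0\le j\le k-1$, start at $1$ and at least
double at each step. So $k\le T$, and their sum is at most $2T-1$. As
$(e^2+3)/8<3/2$, the bound is less than $1+T+\frac32(2T-1)<4T$.
\end{proof}

\begin{rem}
The explicit value of the bound in Theorem~\ref{thm:BS} enters only in the
last proof. Any better estimate of $\Xi_{m,j}$ can be inserted directly in
Proposition~\ref{prop:hyp}. An example is the recent preprint of Wang and
Wang~\cite{WW}, which replaces $(e^2+3)/4$ by $3/2$ when $m\ge2$.
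\end{rem}

\end{document}
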